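\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{req}{Remark}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\vt{\vartheta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}
\title{Optimal Dynamical Bounds and Closed Formulas\\ for Sturmian Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The upper transport exponent of a Sturmian operator has been described by extremal problems over spectral bands or periodic orbits, which have been solved asymptotically at large coupling. We solve them exactly, at every coupling $V>0$ and every phase, for all rotation numbers with even partial quotients and for the golden mean. In the latter case the exponent is an elementary function of $V$ with one corner, at $V\approx3.59$. For an arbitrary rotation number with $D=\limsup k^{-1}\log q_k<\infty$ we prove $\alpha_u^+\le 4D/(4D+\log(1+V^2/4))$, and we show that the logarithm cannot be replaced by a larger number for any $V$. For expansions containing no $1$, we find the best possible bound for every $D$ and $V$.
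\end{abstract}

\section{Introduction}

A quantum particle on $\Z$ with Hamiltonian $H$, started at the origin, is in the state $e^{-itH}\delta_0$ at time $t$. The upper transport exponent $\alpha_u^+$ is the power of $t$ at which the front of this wavepacket advances. It equals $1$ for periodic potentials and $0$ under dynamical localization. Sturmian potentials, the standard one-dimensional quasicrystals, produce values in between.

Lower bounds on the spreading follow from continuity of spectral measures \cite{Gua,Last} or from polynomial bounds on transfer matrices \cite{DT03}. Upper bounds came later. Killip, Kiselev and Last \cite{KKL} treated the slow part of the wavepacket. Damanik and Tcheremchantsev \cite{DT07,DT08} controlled all of it for the strongly coupled Fibonacci operator. Marin \cite{Marin} carried their method to other rotation numbers. With $q_k$ the denominators of the convergents and $D=\limsup k^{-1}\log q_k$, the main theorem of \cite{Marin} states that for couplings $V>20$
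\begin{equation}\label{marin}
\alpha_u^+\le \frac{2D}{\log\frac{V-8}{3}},
\end{equation}
and that the factor $2$ can be dropped if no partial quotient equals $1$.

Damanik, Gorodetski, Liu and Qu \cite{DGLQ} pointed out gaps in that proof. They bounded $\alpha_u^+$ in terms of the longest band of the periodic approximants and found its asymptotics as $V\to\infty$ for constant partial quotients. At large coupling, Cao and Yu \cite{CY} and Cao \cite{Cao} expressed the exponent through a pressure function, for eventually periodic and for almost all rotation numbers respectively. For the golden mean and all $V>0$, Damanik, Gorodetski and Yessen \cite{DGY} expressed it through the infimum of the Lyapunov exponents of all periodic orbits of the trace map. They obtained explicit lower bounds from a four-cycle and a six-cycle. The question of which cycles give the extreme scaling exponents has also been studied, without proofs, in physics \cite{KST,RP,Naumis}. To our knowledge, none of these extremal quantities has been evaluated rigorously at a fixed positive coupling.

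The purpose of this paper is to evaluate them. We replace both of Marin's inequalities by bounds that hold at every coupling and have optimal constants. We obtain the exact exponent whenever all partial quotients are even. For the Fibonacci operator we show that the infimum in \cite{DGY} is attained on the six-cycle below a critical coupling and on a two-cycle above it. We do not obtain the exact value for the remaining rotation numbers, such as $[0,3,3,\dots]$ or a Lebesgue typical one.

The proofs estimate how fast the transfer matrices rotate as the energy varies. At each energy we select a path of elliptic matrices in the Farey graph. This path plays the part of Raymond's band coding \cite{Ray} and exists for all $V>0$. Along it, in the coordinates of Goldman's twist flows \cite{Gol}, the rotation speeds obey a three-term recurrence. We compare that recurrence, one edge at a time, with a continued fraction whose partial quotients have been multiplied by $\sqrt{1+V^2/4}$. The passage to quantum dynamics adapts \cite{DT03,DT07}.

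The model and the results are stated in Section 2, and the upper bounds are proved in Section 3. Section 4 shows that they are attained, and Section 5 treats the golden mean.

\section{Model and Statements}

We consider on $\ell^2(\Z)$ the operator
$$
[H\psi](n)=\psi(n+1)+\psi(n-1)+V(n)\psi(n),
$$
$$
V(n)=\big(\lfloor (n+1)\beta+\theta\rfloor-\lfloor n\beta+\theta\rfloor\big)V,
$$
where $\beta=[0,a_1,a_2,\dots]$ is irrational, $V>0$ and $\theta\in\R$. The averaged outside probabilities are
$$
P(N,T)=\sum_{|n|>N}\frac2T\int_0^\infty e^{-2t/T}|\langle e^{-itH}\delta_0,\delta_n\rangle|^2dt .
$$
The exponent $\alpha_u^+$ is the supremum of the $\alpha\ge0$ such that, for some $C$, $P(T^\alpha,T)\ge T^{-C}$ along a sequence $T\to\infty$. Requiring this for all large $T$ defines $\alpha_u^-$. These are also the limits as $p\to\infty$ of the exponents of the $p$-th moments \cite{GKT}, and $\alpha_u^-\le\alpha_u^+\le1$.

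Let $p_k/q_k$ be the convergents of $\beta$, with $(q_{-1},p_{-1})=(0,1)$ and $(q_0,p_0)=(1,0)$. Put
$$
D=\limsup_k\frac{\log q_k}k,\qquad \varphi=\frac{1+\sqrt5}2,\qquad \mu=\frac{V^2}4,\qquad \kappa=\sqrt{1+\mu},
$$
and deform the denominators by setting
$$
Q_{-1}=0,\qquad Q_0=1,\qquad Q_{k+1}=\kappa a_{k+1}Q_k+Q_{k-1}.
$$
All results below hold for every $V>0$ and every $\theta$.

\begin{Th}\label{main}
If $D$ is finite, then
\begin{equation}\label{b1}
\alpha_u^+\le\frac{D}{D+\frac12\log\kappa}.
\end{equation}
If no $a_k$ equals $1$, then
\begin{equation}\label{b2}
\alpha_u^+\le\limsup_k\frac{\log q_k}{\log Q_k}\le\frac D{D+G},\qquad G=\log\frac{\kappa+\sqrt{1+\kappa^2}}{1+\sqrt2},
\end{equation}
where the last fraction is read as $1$ when $D=\infty$.
\end{Th}

\begin{req}
For finite $D$ these bounds are smaller than $1$ at every coupling, and smaller than the corresponding bounds of \cite{Marin} when $V>20$. They also hold without time averaging (Proposition \ref{dyn}).
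\end{req}

The proof gives the following for typical rotation numbers. The constant in the second term is the one found in \cite{DGLQ,Cao} for the limit $V\to\infty$.

\begin{Cor}\label{ae}
For almost every $\beta$, with $D_K=\pi^2/(12\log2)$,
$$
\alpha_u^+\le\min\Big\{\frac{D_K}{D_K+\frac12\log\kappa},\ \frac{\pi^2}{12\log\varphi\,\log\kappa}\Big\}.
$$
\end{Cor}

The next theorem shows in what sense Theorem \ref{main} is optimal.

\begin{Th}\label{even}
(i) If all $a_k$ are even, then
$$
\alpha_u^+=\limsup_k\frac{\log q_k}{\log Q_k}.
$$
(ii) For every prescribed $D\ge\log(1+\sqrt2)$ there is such a $\beta$ with $\alpha_u^+=D/(D+G)$.

\noindent(iii) There is no $V$ for which (\ref{b1}) remains true for all $\beta$ with a larger number in place of $\frac12\log\kappa$.
\end{Th}

\begin{Cor}\label{precious}
For a precious number $\beta=[0,a,a,\dots]$ with $a$ even,
$$
\alpha_u^+=\alpha_u^-=\frac{\arsinh(a/2)}{\arsinh\big(\frac a2\sqrt{1+V^2/4}\big)} .
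$$
\end{Cor}

For the golden mean two regimes appear.

\begin{Th}\label{fib}
Let $\beta=[0,1,1,\dots]$ and $\tau=\sqrt{25+4V^2}-2$. Then
$$
\alpha_u^+=\alpha_u^-=\frac{\log\varphi}{\min(L_2,L_6)},\qquad
L_2=\frac12\arcosh\frac\tau2,\quad L_6=\frac13\arsinh\Big(2+\frac{V^2}2\Big).
$$
The minimum is $L_6$ for $V\le V_c$ and $L_2$ for $V\ge V_c$, where $V_c\approx3.59$ is determined by $\tau^3-5\tau^2-9\tau-19=0$. The exponent is not differentiable at $V_c$.
\end{Th}

\begin{req}
As $V\to0$ this gives $\alpha_u^\pm=1-V^2/(6\sqrt5\log\varphi)+O(V^4)$. The estimate $\alpha_u^\pm\ge1-cV^2$ of \cite{DG} therefore has the right order.
\end{req}

\section{Proof of Theorem \ref{main}}

The letters $c,C$ denote positive constants that may depend on $V$, $\beta$ and auxiliary fixed parameters, but not on the energy, the phase, the time or the level.

Define words by $W_0=0$, $W_1=0^{a_1-1}V$ and $W_{k+1}=W_k^{a_{k+1}}W_{k-1}$. We use the following fact from \cite{DL}.
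\begin{itemize}
\item[(W)] For every $\theta$ and $k\ge1$, the potential is a concatenation of blocks $W_k$ and $W_{k-1}$, with at least $a_{k+1}$ blocks $W_k$ between any two blocks $W_{k-1}$.
\end{itemize}
For $k\geq0$ the transfer matrix of $W_k$ at energy $z$ is $M_k$, where
$$
M_{-1}=\begin{pmatrix}1&-V\\0&1\end{pmatrix},\qquad M_0=\begin{pmatrix}z&-1\\1&0\end{pmatrix},\qquad M_{k+1}=M_{k-1}M_k^{a_{k+1}}.
$$

Regard these matrices as words in the free group on $M_0,M_{-1}$, whose abelianization is $\Z^2$. Then $M_k$ has class $e_k=(q_k,p_k)$. We recall Nielsen's theorems \cite[Section 3.5]{MKS}. Every basis of $\Z^2$ lifts to a basis of the free group. A primitive vector $w$ determines the conjugacy class of its primitive lifts. The commutator of any basis is conjugate to $[M_{-1},M_0]^{\pm1}$, so its trace is $2+V^2$. Writing $x(w)$ for the trace of the class of $w$, we have for each basis $w,w'$ of $\Z^2$
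\begin{gather}
x(w+w')+x(w-w')=x(w)x(w'),\label{rec}\\
x(w)^2+x(w')^2+x(w+w')^2-x(w)x(w')x(w+w')=4+V^2.\label{fricke}
\end{gather}

We call \emph{rungs} the pairs $\{e_k,\,e_{k-1}+me_k\}$ with $k\ge0$ and $1\le m\le a_{k+1}$, ordered lexicographically in $(k,m)$. Starting from $\{e_{-1},e_0\}$, each pair arises from the previous one by replacing one vector by the sum of the two. Every vector on a rung is represented by a product of one-site transfer matrices. The first lemma is a form of the escape criterion of \cite{Suto,BIST}.

\begin{Lem}\label{escape}
Let $z\in\C$. If both traces on some rung have modulus at least $2$, then the same is true on all later rungs. On each of these rungs $\{w,w'\}$,
$$
|x(w+w')|-1\ge(|x(w)|-1)(|x(w')|-1).
$$
\end{Lem}

\begin{proof}
Write $|x(w)|\ge|x(w')|\ge2$. On the first such rung, the vector just discarded has trace of modulus at most $2$, so $|x(w-w')|\le|x(w)|$. This inequality and (\ref{rec}) give $|x(w+w')|\ge|x(w)|(|x(w')|-1)\ge|x(w)|$. The claim follows for this rung, and the same hypotheses hold on the next one.
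\end{proof}

At a real energy $E$, call $w$ \emph{elliptic} if $|x(w)|<2$. Its matrix can then be written uniquely as
$$
A=\pm(\sin\vt+J\cos\vt),\qquad |\vt|<\frac\pi2,\quad J^2=-1,\quad J_{21}>0 .
$$
The angle $\vt=\vt(w)$ is invariant under conjugation in $SL_2(\R)$. Let a dot denote $d/dE$. For a product of transfer matrices, $A^{-1}\dot A$ is a sum of conjugates of $\left(\begin{smallmatrix}0&0\\-1&0\end{smallmatrix}\right)$, and hence $\dot\vt=\frac12\tr(JA^{-1}\dot A)>0$. Lower bounds on this speed give upper bounds on transport.

\begin{Prop}\label{dyn}
Let $\Lambda_k\to\infty$ satisfy $0<\Lambda_k\le\Lambda_{k+1}\le Ca_{k+1}\Lambda_k$. Suppose that, for all large $k$, $\dot\vt(e_k)\ge\Lambda_k$ wherever $e_k$ is elliptic. If $\alpha>\limsup\log q_k/\log\Lambda_k$, then for large $T$
$$
\sup_\theta\sup_{0\le t\le T}\sum_{|n|>T^\alpha}|\langle e^{-itH}\delta_0,\delta_n\rangle|^2\le\exp(-T^c).
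$$
In particular $\alpha_u^+\le\limsup\log q_k/\log\Lambda_k$.
\end{Prop}

\begin{proof}
For $\alpha>1$ this is the usual ballistic bound. So fix $\alpha_0<\alpha\le1$ with $q_k\le\Lambda_k^{\alpha_0}$ for large $k$, and $\delta>0$ with $\alpha_0+3\delta<\alpha$. Let $z=E+i/T$, and let $r_k$ be the spectral radius of $M_k(z)$.

\emph{Step 1.} The monic polynomial $F=\tr M_k^m$ is a periodic discriminant, so its zeros $E_1<E_2<\dots$ are real and simple. At each zero, $|F'|=2m\dot\vt(e_k)\ge d:=2m\Lambda_k$. On $[E_i,E_{i+1}]$ the function $\prod_{l\ne i,i+1}|E-E_l|$ is log-concave, and it is at least $d/(E_{i+1}-E_i)$ at both ends. Also $|z-E_i||z-E_{i+1}|\ge(E_{i+1}-E_i)/T$. Hence $|F(z)|\ge d/T$. Beyond the extreme zeros the same bound is immediate. Taking $m=\lceil2T/\Lambda_k\rceil$ we obtain, for all $E$,
\begin{equation}\label{radius}
\log r_k\ge\lceil2T/\Lambda_k\rceil^{-1},\qquad\text{and}\qquad |x(e_k)|\ge4\ \text{ if }\Lambda_k\ge2T.
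\end{equation}

\emph{Step 2.} We find $l$ and $1\le m\le a_{l+1}$, independent of $E$, such that
\begin{equation}\label{block}
mq_l\le CT^{\alpha_0+3\delta},\qquad m\log r_l\ge cT^\delta .
\end{equation}
Let $k$ be the first index with $\Lambda_k\ge2T$.

If $\Lambda_k\ge T^{1+\delta}$, take $l=k-1$ and $m=\min(a_k,\lceil T^{1+\delta}/\Lambda_l\rceil)$. Then $m\Lambda_l$ is comparable to $T^{1+\delta}$. Moreover $m^{1-\alpha_0}q_l\le a_k^{-\alpha_0}q_k\le C\Lambda_l^{\alpha_0}$, that is, $mq_l\le C(m\Lambda_l)^{\alpha_0}$. So (\ref{block}) follows from (\ref{radius}).

Otherwise $q_k\le T^{\alpha_0+\delta}$. If $a_{k+1}\ge T^\delta$, take $l=k$ and $m=\lfloor T^\delta\rfloor$.

In the remaining case $q_{k+1}\le2T^{\alpha_0+2\delta}$. Lemma \ref{escape}, applied from the rung $\{e_k,e_{k+1}\}$, gives $\log r_l\ge\log(|x(e_l)|-1)\ge q_l/q_{k+1}$ for all $l\ge k$. Take $l$ with $q_l\le T^\delta q_{k+1}<q_{l+1}$, and $m=\lfloor T^\delta q_{k+1}/q_l\rfloor$.

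\emph{Step 3.} By (W), the potential equals $W_l^m$ on some interval $I=[n_1,n_2]\subset[1,(2m+2)q_l]$. Let $R$, $R_I$ and $R_+$ be the resolvents at $z$ of $H$ and of its restrictions to $I$ and to $[n_1,\infty)$. We have $\tr M_l^m=\det(z-H_I)-\det(z-H_{I'})$, where $I'$ is $I$ without its endpoints. Removing an endpoint multiplies the determinant by a diagonal resolvent entry, which has modulus at most $T$. Therefore
$$
|R_I(n_1,n_2)|=|\det(z-H_I)|^{-1}\le(1+T^2)/|\tr M_l^m|.
$$
For $n>n_2$ the resolvent identity gives
$$
|R(0,n)|=|R(0,n_1-1)\,R_I(n_1,n_2)\,R_+(n_2+1,n)|.
$$
The left half-line is treated in the same way. By (\ref{block}), $\sum_{|n|>T^\alpha}|R(0,n)|^2\le\exp(-cT^\delta)$.

Now write $e^{-itH}$ as a Cauchy integral over the rectangle with sides $\operatorname{Im}z=\pm1/T$ and $\operatorname{Re}z=\pm(V+4)$. On it $|e^{-itz}|\le e$, and on the vertical sides $|R(0,n)|\le Ce^{-c|n|}$. This proves the estimate. The bound on $\alpha_u^+$ follows by cutting the integral defining $P$ at $T^{1+\epsilon}$, with $\epsilon$ small.
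\end{proof}

It remains to bound $\dot\vt(e_n)$ from below. From now on $E$ is real. To an angle $\vt$ we attach
$$
t=\tan\vt,\qquad S=\frac1{\cos\vt},\qquad \rho^2=1+\mu S^2,\qquad h=\frac{d\log\rho}{d\vt}=t(1-\rho^{-2}),
$$
and to two angles $\vt,\vt'$ the number $\omega=(1+\mu S^2S'^2)^{1/2}\ge\rho\ge\kappa$.

\begin{Lem}\label{angles}
Let $(Y,A)$ represent a basis of the free group, with $A$ elliptic of angle $\vt$. There is an angle $\psi(Y)\in\R/\pi\Z$ such that $|\tr Y|=2\rho|\sin\psi(Y)|$ and
$$
\psi(Y^{\pm1}A^m)=\pm\psi(Y)+m(\vt-\pi/2).
$$
If $Y$ is elliptic of angle $\vt'$, the representative $\psi\in(-\frac\pi2,\frac\pi2)$ satisfies $\rho\sin\psi=\sin\vt'$ and $\rho\cos\psi=\omega\cos\vt'$.
\end{Lem}

\begin{proof}
Write $Y=r(\sin\psi+J\cos\psi)+Y_a$, where $Y_a$ anticommutes with $J$. Since $\det Y=1$, we have $Y_a^2=r^2-1$, and then $\tr[Y,A]=2+4(r^2-1)\cos^2\vt$. Hence $r=\rho$, and the first two assertions follow. If $Y=\sin\vt'+J'\cos\vt'$, then $2\rho\cos\psi=-\tr(JJ')\cos\vt'>0$. Finally $\rho^2-\sin^2\vt'=\omega^2\cos^2\vt'$.
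\end{proof}

Let $K\subset\{0,\dots,n-1\}$ contain no two consecutive integers. In the list $e_{-1},\dots,e_n$, replace each $e_k$ with $k\in K$ by the vectors $e_{k-1}+me_k$, $0<m<a_{k+1}$, which we call \emph{bypass vertices}. The result is a \emph{chain} $w_{-1}=e_{-1},w_0,\dots,w_N=e_n$. Edge $j$ joins $w_{j-1}$ to $w_j$. It has sign $\sigma_j=1$ if it joins some $e_{k-1}$ to $e_k$. It has sign $\sigma_j=-1$ if it is one of the $a_{k+1}$ edges that bypass some $k\in K$. Then
$$
w_{j+1}=b_jw_j+\sigma_jw_{j-1}\qquad(0\le j<N),
$$
where $b_j=2$ at a bypass vertex, and $b_j=a_{k+1}+1_K(k-1)+1_K(k+1)$ if $w_j=e_k$.

\begin{Lem}\label{chain}
If $e_n$ is elliptic, there is a chain such that $w_0,\dots,w_N$ are elliptic and, for each $0\le j<N$,
\begin{equation}\label{P}
|x(iw_j+\sigma_jw_{j-1})|\ge|x(w_j)|\quad\text{for some }0<i<b_j .
\end{equation}
In particular $b_j\ge2$.
\end{Lem}

\begin{proof}
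Examine $k=0,\dots,n-1$ in order of decreasing $|x(e_k)|$. Put $k$ in $K$ if neither $k-1$ nor $k+1$ is already there, and $|x(e_{k-1}+me_k)|<|x(e_k)|$ for all $0<m<a_{k+1}$.

By Lemma \ref{escape}, each rung up to $\{e_{n-1},e_n\}$ contains an elliptic vector. So if $e_k$ is not elliptic, all vectors sharing one of these rungs with it are elliptic, and $k$ is put in $K$. It follows that $w_0,\dots,w_N$ are elliptic.

At a bypass vertex, (\ref{P}) holds because $w_j-w_{j-1}=e_k$. If $w_j=e_k$, then $k$ was rejected because of some vector with a trace at least as large. That vector is of the form $iw_j+\sigma_jw_{j-1}$ with $0<i<b_j$.
\end{proof}

Fix such a chain. Let $\vt_j=\vt(w_j)$ and $v_j=\dot\vt_j$, and let $\omega_j$ be attached to $\vt_{j-1},\vt_j$. Since $w_0$ is a one-site matrix, $v_0=S_0/2$. Apply Lemma \ref{angles} to a basis $(Y,A)$ representing $(w_{j-1},w_j)$. The angles $\psi_j^-=\sigma_j\psi(Y)$ and $\psi_j^+=\psi(Y^{\sigma_j}A^{b_j})$, taken in $(-\frac\pi2,\frac\pi2)$, satisfy
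\begin{equation}\label{twist}
\psi_j^+-\psi_j^-\equiv b_j\Big(\vt_j-\frac\pi2\Big)\bmod\pi,\qquad
\tan\psi_j^+=\frac{t_{j+1}}{\omega_{j+1}},\quad\tan\psi_j^-=\frac{\sigma_jt_{j-1}}{\omega_j}.
\end{equation}
For $j=0$ we have $x(w_{-1})=2$, so $\rho_0|\sin\psi_0^-|=1$. Formulas involving edge $0$ are accordingly read in the limit $|t_{-1}|\to\infty$, and $v_{-1}/\omega_0$ is read as $0$.

Differentiating $\rho_j\sin\psi_j^+=\sin\vt_{j+1}$ gives $\dot\psi_j^+=v_{j+1}/\omega_{j+1}-h_jv_j\tan\psi_j^+$, and similarly for $\psi_j^-$. We arrive at the basic recurrence
\begin{equation}\label{jacobi}
\frac{v_{j+1}}{\omega_{j+1}}=B_jv_j+\sigma_j\frac{v_{j-1}}{\omega_j},\qquad B_j=b_j+\ell_j^++\ell_j^-,\quad\ell_j^\pm=\pm h_j\tan\psi_j^\pm .
\end{equation}
Changing the signs of $\vt_j$ and $\psi_j^\pm$ together preserves $B_j$ and the congruence in (\ref{twist}). When studying a single vertex we may therefore assume $\vt_j\ge0$.

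\begin{Lem}\label{wrap}
If $\vt_j\ge0$, then $\psi_j^+-\psi_j^-=m\pi-b_j(\frac\pi2-\vt_j)$ with an integer $m\ge1$. Consequently:

(i) if $b_j=2$, then $B_j\ge2+2\mu t_j^2/\kappa^2$;

(ii) if $B_j<b_j$, then $b_j\ge3$ and $S_j<1/\sin(\pi/b_j)$. In particular $S_j\le0.39\,b_j$ and $|t_j|\le b_j/\pi$.
\end{Lem}

\begin{proof}
Drop the index, and put $\phi=\frac\pi2-\vt$ and $\psi_*=\arcsin(1/\rho)\ge|\psi^\pm|$. Since $\psi^+-\psi^->-\pi$, we have $m\ge0$. If $m=0$, the angles $\psi^--i\phi$ with $0<i<b$ have modulus at most $\psi_*-\phi$. The corresponding traces then have modulus at most $2\rho\sin(\psi_*-\phi)=2\sin\vt-V$, which contradicts (\ref{P}).

If $b=2$, then $\psi^+-\psi^-=2\vt$, so $\tan\psi^+-\tan\psi^-\ge2t$. As $h\ge\mu t/\kappa^2$, this gives (i). If $B<b$, then $\psi^+<\psi^-$, so $b\phi>\pi$, which gives (ii).
\end{proof}

The next lemma bounds the solution of (\ref{jacobi}) by a product over the edges. It allows us to share each $B_j$ freely between its two edges.

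\begin{Lem}\label{split}
Let $B_j^\pm>0$ satisfy $B_j^++B_j^-\le B_j$ for $0\le j<N$, and let $B_N^->0$. Put $X_j=\omega_j(B_{j-1}^+B_j^-)^{1/2}$, and assume $X_j\ge1$ whenever $\sigma_j=-1$. Then
$$
v_N^2B_N^-(1+X_N^{-2})\ge v_0^2B_0^-\prod_{j=1}^N\Big(X_j+\sqrt{X_j^2+\sigma_j}\Big)^2 .
$$
\end{Lem}

\begin{proof}
Let $y_j=B_j^-v_j+\sigma_jv_{j-1}/\omega_j$, so that $y_0=B_0^-v_0$. By (\ref{jacobi}),
$$
v_j\ge\omega_jB_{j-1}^+v_{j-1}+\omega_jy_{j-1},\qquad
y_j\ge\frac{X_j^2+\sigma_j}{\omega_j}v_{j-1}+\omega_jB_j^-y_{j-1}.
$$
Thus all $y_j$ are positive, and the Cauchy--Schwarz inequality gives
$$
v_jy_j\ge\Big(X_j+\sqrt{X_j^2+\sigma_j}\Big)^2v_{j-1}y_{j-1}.
$$
Finally $v_{N-1}\le v_N/(\omega_NB_{N-1}^+)$, so $y_N\le B_N^-(1+X_N^{-2})v_N$.
\end{proof}

We can now compare (\ref{jacobi}) with a recurrence that depends on the energy only through the chain.

\begin{Prop}\label{compare}
Let $Z_{-1}=0$, $Z_0=1$ and $Z_{j+1}=\kappa b_jZ_j+\sigma_jZ_{j-1}$. Then $v_N\ge cZ_N$, with $c$ depending only on $V$.
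\end{Prop}

\begin{proof}
For $0\le j<N$ define
$$
\xi_j=\kappa b_j+\frac{\sigma_j}{\xi_{j-1}},\qquad\eta_j=\kappa b_j+\frac{\sigma_{j+1}}{\eta_{j+1}},
$$
with $1/\xi_{-1}=0$ and $\eta_N=2\kappa$. Both numbers exceed $\kappa b_j-1\ge1$. Moreover $\xi_0\cdots\xi_{N-1}=Z_N$ and $\eta_0\cdots\eta_N=2\kappa Z_N+\sigma_NZ_{N-1}\ge Z_N$. The positive numbers
$$
b_j^+=\frac1{2\kappa}\Big(\xi_j-\frac{\sigma_{j+1}}{\eta_{j+1}}\Big),\qquad b_j^-=\frac1{2\kappa}\Big(\eta_j-\frac{\sigma_j}{\xi_{j-1}}\Big)
$$
have sum $b_j$. Put $B_N^-=b_N^-$, and for $j<N$
$$
B_j^\pm=\begin{cases}b_j^\pm+\mu t_j^2/\kappa^2&\text{if }b_j=2,\\ b_j^\pm+\min(\ell_j^\pm,0)&\text{if }B_j<b_j,\\ b_j^\pm&\text{otherwise.}\end{cases}
$$
By Lemma \ref{wrap}, $B_j^++B_j^-\le B_j$. We claim that for $1\le j\le N$ the numbers $B_{j-1}^+$ and $B_j^-$ are positive and
\begin{equation}\label{edge}
\omega_j^2B_{j-1}^+B_j^-\ge\kappa^2b_{j-1}^+b_j^- .
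\end{equation}

Fix $j$. Let unprimed letters refer to $w_{j-1}$ and primed letters to $w_j$. Write $\xi=\xi_{j-1}$, $\eta=\eta_j$, $\sigma=\sigma_j$, $\omega=\omega_j$, $\ell=\ell_{j-1}^+$ and $\ell'=\ell_j^-$. Then $|\ell|=\mu S^2|tt'|/(\rho^2\omega)$, and
\begin{equation}\label{loss}
|\ell|\le\frac{|t|}2,\qquad|\ell|\le\frac S{2\kappa}\Big(1-\frac{\kappa^2}{\omega^2}\Big).
\end{equation}
The first bound uses $\omega\ge\sqrt\mu S|t'|$ and $\rho^2\ge2\sqrt\mu S$. The second uses $\omega^2-\kappa^2=\mu(t^2+S^2t'^2)$ and
$$
\rho^2(t^2+S^2t'^2)=t^2\omega^2+\kappa^2S^2t'^2\ge2\kappa\omega S|tt'|.
$$
The symmetric bounds hold for $\ell'$.

Say that $w_{j-1}$ \emph{loses} if $B_{j-1}^+<b_{j-1}^+$. Put $\hat S=S$ in that case and $\hat S=0$ otherwise, and define $\hat S'$ likewise for $w_j$. By (\ref{loss}), the relative losses at the two ends add up to at most
$$
\Big(1-\frac{\kappa^2}{\omega^2}\Big)\frac{\hat S\eta+\hat S'\xi}{\xi\eta-\sigma}.
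$$
So the claim holds as soon as
\begin{equation}\label{suff}
\frac{\hat S}\xi+\frac{\hat S'}\eta\le1-\frac\sigma{\xi\eta}.
\end{equation}
If $w_{j-1}$ loses, Lemma \ref{wrap} gives $\xi\ge2$ and $S/\xi\le0.39(1+1/\xi)$. The same holds for $w_j$, with $S'$ and $\eta$.

Let $\sigma=-1$. If at most one end loses, (\ref{suff}) is clear. If both lose, it follows from $0.78+0.39(u+u')\le1+uu'$ on $[0,\frac12]^2$, which one checks at the corners.

Let $\sigma=1$. Then $\ell\ell'\le0$, so at most one end loses. By symmetry suppose it is $w_{j-1}$, and suppose (\ref{suff}) fails. Then $S>\xi-1/\eta>b_{j-1}-2$. By Lemma \ref{wrap} this forces $b_{j-1}=3$ and $S^2\le4/3$, and hence $\eta<1.2$ and $\xi<2.2$. Therefore $j<N$, $b_j=2$ and $b_j^-\le\frac12\le b_{j-1}^+$. Put $s=\mu t^2/\kappa^2$ and $s'=\mu t'^2/\kappa^2$. Since $\omega^2\ge\kappa^2(1+s)(1+s')$, the ratio of the two sides of (\ref{edge}) is at least
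$$
\Pi=(1+s)(1+s')(1-2|\ell|)(1+2s').
$$
We have $2|\ell|\le|t|\le1/\sqrt3$. This gives positivity, and also $\Pi\ge1$ when $s'\ge\frac34$. For $s'\le\frac34$ we use $2|\ell|\le\frac83\sqrt{ss'}\big/\big((1+s)\sqrt{1+s'}\big)$ and get
$$
\Pi\ge\Big(1+s'+s(1+s')-\tfrac83\sqrt{s(1+s')s'}\Big)(1+2s')\ge\big(1-\tfrac79s'\big)(1+2s')\ge1 .
$$
This proves the claim.

By (\ref{edge}), $X_j\ge(\xi\eta-\sigma)/(2\sqrt{\xi\eta})$. Hence $X_j\ge1$ on negative edges, and on all edges $X_j+\sqrt{X_j^2+\sigma_j}\ge\sqrt{\xi_{j-1}\eta_j}$. At the last edge, $B_N^-\le\frac32$ and $X_N^2\ge\frac18$. At the first vertex, $B_0^-\ge b_0^-/2=\eta_0/(4\kappa)$. Indeed, if $B_0<b_0$ then $|\ell_0^-|\le b_0/(2\pi)\le(b_0-1)/4\le b_0^-/2$. Lemma \ref{split} now gives $v_N^2\ge c\,\xi_0\cdots\xi_{N-1}\,\eta_0\cdots\eta_N\ge cZ_N^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{dyn} and \ref{compare}, it suffices to bound $Z_N$ from below for all chains with $b_j\ge2$.

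\emph{We first show that $Z_N\ge q_n\kappa^{(n-1)/2}$}, which gives (\ref{b1}). Keep the chain fixed and let $\kappa\ge1$ vary. At $\kappa=1$ we have $Z_N=q_n$. Define $\xi_j,\eta_j>1$ as before, but now with $1/\eta_N=0$. Then
$$
\kappa\frac{d\log Z_N}{d\kappa}=\sum_{j=0}^{N-1}f_j,\qquad f_j=\frac{\kappa b_j}{\kappa b_j+\sigma_j/\xi_{j-1}+\sigma_{j+1}/\eta_{j+1}} .
$$
Give weight $0$ to the bypass vertices. Give each other vertex $w_j$, $0\le j<N$, the weight $\frac12$, $\frac34$ or $1$ according as it has $0$, $1$ or $2$ negative edges. The total weight is at least $\frac12(n-|K|)+\frac14(2|K|-2)=\frac12(n-1)$.

We have $f_j\ge\frac12$ always, and $f_j\ge1$ if both edges are negative. With one negative edge, $f_j\ge\frac23$, and even $f_j\ge\frac34$ unless the value of $\xi$ or $\eta$ across the positive edge is below $\frac32$. In that case the vertex two steps away in that direction has $b=2$ and two negative edges, so it is a bypass vertex. Each bypass vertex has a surplus of at least $1$, and it has to cover at most two deficits of at most $\frac1{12}$. Hence $\sum f_j\ge\frac12(n-1)$, and we integrate in $\log\kappa$.

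\emph{Next we show that $Z_N\ge Q_n$ if all $a_k\ge2$.} For $w_j=e_k$ put $U_k=Z_j$ and $O_k=\sigma_jZ_{j-1}+\kappa1_K(k-1)Z_j$. We prove by induction that $U_k\ge Q_k$ and $O_k\ge Q_{k-1}$. Let $U'=\kappa a_{k+1}U_k+O_k\ge Q_{k+1}$; to start the induction at $k=-1$, take $U_{-1}=0$ and $U'=1$. If $k+1\notin K$, then $(U_{k+1},O_{k+1})=(U',U_k)$. If $k+1\in K$, then with $a=a_{k+2}\ge2$ the recurrence along the bypass gives, entry by entry,
$$
\binom{U_{k+2}}{O_{k+2}}=\begin{pmatrix}\kappa&1\\\mu&\kappa\end{pmatrix}^{a}\binom{U_k}{U'}\ge\binom{U_k+a\kappa^{a-1}U'}{U'}\ge\binom{Q_{k+2}}{Q_{k+1}} .
$$
This proves the first inequality in (\ref{b2}).

For the second, treat the $a_k$ as real variables. We have
$$
\partial_{a_k}\log Q_n=\big(a_k+(\kappa\xi)^{-1}+(\kappa\eta)^{-1}\big)^{-1},
$$
where $\xi$ and $\eta$ are the finite continued fractions with entries $\kappa a_{k-1},\dots,\kappa a_1$ and $\kappa a_{k+1},\dots,\kappa a_n$. An empty one contributes nothing. By induction on the length, $\kappa\xi$ is nondecreasing and $\xi/\kappa$ is nonincreasing in $\kappa$, and likewise for $\eta$. So $Q_n/q_n$ is nondecreasing in each $a_k$. It is therefore at least its value when all $a_k=2$, which is at least $ce^{Gn}$.
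\end{proof}

\begin{proof}[Proof of Corollary \ref{ae}]
By L\'evy's theorem, $k^{-1}\log q_k\to D_K$ almost surely. This gives the first term. Let $d_n=n-\sum\lceil m_i/2\rceil$, where the $m_i$ are the lengths of the maximal blocks of $1$'s in $a_1,\dots,a_n$. Every chain has $N\ge d_n$ and $\xi_j\ge\kappa$. So Proposition \ref{dyn} applies with $\Lambda_n=c\kappa^{d_n}$. Almost surely $d_n/n\to\log\varphi/\log2$, see \cite{Adams,DGLQ}, and the second term follows.
\end{proof}

\section{Rotation numbers attaining the bounds}

We use two families, each with an infinite chain $w_j=e_{k_j}$ along which all $b_j$ are even.
\begin{itemize}
\item[(a)] All $a_k$ are even and $K=\emptyset$. Then $k_j=j$ and $b_j=a_{j+1}$.
\item[(b)] $\beta=[0,b-1,1,b-2,1,b-2,\dots]$ with $b\ge4$ even, and $K$ is the set of odd positive integers. Then $k_j=2j$ and $b_j=b$.
\end{itemize}
Let $\hat Z_{-1}=0$, $\hat Z_0=1$ and $\hat Z_{j+1}=\kappa b_j\hat Z_j+\hat Z_{j-1}$.

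\begin{Prop}\label{lower}
In both cases, for every $\delta>0$ there is $C$ such that $P(q_{k_j}-1,T)\ge T^{-C}$ whenever $j\ge1$ and $T\ge Ce^{\delta j}\hat Z_j$.
\end{Prop}

\begin{proof}
\emph{Step 1: an energy at which the traces tend to zero.} Let $\vt_*=\arcsin(1/\kappa)$. We construct nested compact intervals $I_j$ with three properties. On $I_j$ we have $|\vt_i|\le\vt_*$ for $0\le i\le j$. On $I_j$ we also have
\begin{equation}\label{central}
\psi_i^+=\psi_i^-+b_i\vt_i\qquad(0\le i<j).
\end{equation}
Finally, $\vt_j$ takes the values $-\vt_*$ and $\vt_*$ at the endpoints of $I_j$.

Take $I_0=[-2/\kappa,2/\kappa]$. On $I_j$ we have $|\psi_j^-|\le\vt_*$. So the continuous function $\psi=\psi_j^-+b_j\vt_j$ passes from a value at most $-\vt_*$ to a value at least $\vt_*$. Choose a subinterval $I_{j+1}$ on which $|\psi|\le\arcsin(\rho_j^{-1}\sin\vt_*)$, with equality and opposite signs at the endpoints. As $b_j$ is even, Lemma \ref{angles} shows that $w_{j+1}$ is elliptic there and that $\psi_j^+=\psi$. The three properties follow.

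Let $E_*\in\bigcap I_j$. At $E_*$, (\ref{central}) gives $b_j|\vt_j|\le(|\vt_{j-1}|+|\vt_{j+1}|)/\kappa$ for $j\ge1$. Since $b_j\ge2$ and $\kappa>1$, it follows that $\vt_j\to0$, and then that $b_j\vt_j\to0$.

\emph{Step 2: complex energies.} Near $E_*$ we have $\vt_{j+1}=\Theta(\vt_j,b_j\vt_j,\sigma_j\vt_{j-1})$, where
$$
\Theta(\vt,u,\vt')=\arcsin\Big[\rho(\vt)\sin\Big(u+\arcsin\frac{\sin\vt'}{\rho(\vt)}\Big)\Big].
$$
This function is analytic near $0\in\C^3$, with differential $\kappa\,du+d\vt'$ at $0$. So there is $r\in(0,\frac14)$ such that, on the polydisc of radius $2r$, the increments of $\Theta$ satisfy
$$
|\Delta\Theta|\le e^{\delta}(\kappa|\Delta u|+|\Delta\vt'|)\quad\text{when }|\Delta\vt|\le|\Delta u|.
$$
Choose $j_0$ with $b_i|\vt_i(E_*)|\le r$ for $i\ge j_0-1$. Let $T\ge Ce^{\delta j}\hat Z_j$ with $C$ large. By induction on $i$, each $\vt_i$ with $i\le j$ extends analytically to the disc $|z-E_*|\le2/T$, and there
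$$
|\vt_i(z)-\vt_i(E_*)|\le C'e^{\delta i}\hat Z_i|z-E_*|,
$$
with $C'$ independent of $C$. The induction stays inside the polydisc because $b_i\hat Z_i\le\hat Z_{i+1}$. In particular $b_i|\vt_i(z)|\le2r$ for $j_0\le i<j$.

Put $n=k_j$. On the disc, the identities $x(w_i)=\pm2\sin\vt_i$ and (\ref{fricke}) show that $x(e_k)$ and $x(e_{k-1}+e_k)$ are uniformly bounded for $k\le n$. For $k<n$ and $m\le a_{k+1}$, the Chebyshev coefficients expressing $M_k^m$ through $M_k$ and the identity are uniformly bounded too. In case (a) this follows from the bound on $b_k|\vt_k|$, and in case (b) from the boundedness of the $a_k$.

\emph{Step 3: transfer matrices.} We argue as in \cite{IRT}. Let $\mathcal B_k$ be the family $(1,M_{k-1},M_k,M_{k-1}M_k)$. By the Cayley--Hamilton identity and its polarization, the product of two members of $\mathcal B_k$ is a combination of $\mathcal B_k$ with bounded coefficients. The same is then true of $M_k^m$ for $m\le a_{k+1}$, and of the members of $\mathcal B_{k+1}$. By descending induction on $k$, the matrix $M_n$ and all products $M_0^{m_0}\cdots M_{n-1}^{m_{n-1}}$ with $0\le m_k\le a_{k+1}$ have norm at most $C^n$. These include the transfer matrices of all prefixes of $W_n$. By (W), any $q_n$ consecutive values of the potential form a subword of $W_nW_n$ or $W_nW_{n-1}W_n$. Their transfer matrix and its inverse therefore have norm at most $C^n$, with a new $C$.

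We conclude as in \cite{DT03}. Let $u=(H-z)^{-1}\delta_0$, with $z=E+i/T$ and $|E-E_*|\le1/T$. The equation at the origin shows that one of $u(-1),u(0),u(1)$ has modulus at least $c$. Hence $\sum_{|m|\ge q_n}|u(m)|^2\ge cC^{-2n}$. Parseval's formula gives
$$
P(q_n-1,T)=\frac1{\pi T}\int_\R\sum_{|m|\ge q_n}|u(m)|^2dE\ge cT^{-2}C^{-2n}.
$$
Since $\hat Z_j\ge2^j$, we have $n\le C\log T$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{even} and Corollary \ref{precious}]
Since $\hat Z_j\ge2^j$, letting $\delta\to0$ in Proposition \ref{lower} gives
$$
\alpha_u^+\ge\limsup_j\frac{\log q_{k_j}}{\log\hat Z_j}.
$$
In case (a), $\hat Z_j=Q_j$, and (i) follows from Theorem \ref{main}. If all $a_k=a$, the ratios $Q_{j+1}/Q_j$ are bounded, so the same lower bound holds for $\alpha_u^-$. In that case $\log q_j=j\arsinh(a/2)+O(1)$ and $\log Q_j=j\arsinh(\kappa a/2)+O(1)$, which gives the corollary.

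For (ii), take $a_k=2$ except when $k$ is a factorial. For such $k$ take $a_k$ even with $\log a_k=(D-\log(1+\sqrt2))k+O(1)$. Then $\limsup k^{-1}\log q_k=D$. There are $o(k)$ exceptional indices up to $k$, and each changes $\log(Q_k/q_k)$ by a bounded amount. Thus $\log Q_k=\log q_k+Gk+o(k)$, and (i) gives the result.

For (iii), use case (b). There $2D=\arcosh(b/2)$, so
$$
\alpha_u^+\ge\frac{2D}{\arsinh(\kappa b/2)}=\frac D{D+\frac12\log\kappa+O(b^{-2})},
$$
and $b$ can be taken arbitrarily large.
\end{proof}

\section{Exact exponent for the golden mean}

Now let all $a_k=1$. A chain from Lemma \ref{chain} has no bypass vertices. Each $w_j$ with $0\le j<N$ either has $b_j=2$ and one edge of each sign, or has $b_j=3$ and two negative edges. At vertices of the second kind Proposition \ref{compare} is not sharp, and we need a finer estimate.

Choose $p\in(\frac{\sqrt5-1}4,\frac12)$ with $\mu=(4p^2+2p-1)(1-p)^2/(1-2p)^2$. Direct computation gives
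\begin{equation}\label{param}
\kappa^2=p^2+\frac{2p^2(1-p)}{(1-2p)^2},\qquad\tau=1+\frac{8p^2}{1-2p},\qquad16\mu=(\tau-3)(\tau+7).
\end{equation}

\begin{Lem}\label{three}
There is $\gamma\in(0,1-3/\tau]$ such that, with $g(t)=\sqrt{1+\gamma t^2}$, every vertex with $b_j=3$ satisfies
\begin{equation}\label{vertex}
\frac\tau2\Big(\frac{g(t_{j-1})}{\omega_j}+\frac{g(t_{j+1})}{\omega_{j+1}}\Big)\le g(t_j)B_j .
\end{equation}
\end{Lem}

\begin{proof}
Drop the index, assume $\vt\ge0$, and put $\Psi_\pm=\mp\psi^\pm$. By Lemma \ref{wrap},
\begin{equation}\label{sum}
\Psi_++\Psi_-\in\Big\{\frac\pi2-3\vt,\ -\frac\pi2-3\vt\Big\},\qquad B=3-h(\tan\Psi_++\tan\Psi_-).
\end{equation}
In Steps 1 and 2 we study the symmetric configurations $\Psi_\pm=\Psi_0:=\frac\pi4-\frac32\vt$, with $y=\sin\vt\in[0,\frac12]$. There $B=3-2h\tan\Psi_0$. The angle $\vt'\ge0$ of both neighbours is given by
$$
\sin^2\vt'=Y:=\rho^2\sin^2\Psi_0=\frac{1-3y+4y^3}2+\frac\mu2\Big(\frac1{1-y}-4y\Big).
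$$
The function $Y$ is convex and decreasing on $[0,\frac12]$. We work on the interval $I$ where $Y\le1$.

\emph{Step 1: choice of $\gamma$.} When $Y<1$ we have $\omega B=3\omega-2tt'(1-\rho^{-2})$. Differentiating $\rho\sin\Psi_0=\sin\vt'$ gives $d\vt'/d\vt=-\omega B/2$. At $y=p$, (\ref{param}) gives $Y=p^2$, so $t'=t$, and
$$
\rho^2=\frac{2p^2}{(1+p)(1-2p)^2},\qquad\frac\omega{\rho^2}=\frac{1-4p^2}{2p}\le1,\qquad\omega B=\tau .
$$
So $g(t)\omega B/g(t')$ equals $\tau$ at $y=p$. It is stationary there if and only if
$$
\frac\gamma{1+\gamma t^2}=\Gamma:=\frac\mu{\tau(\tau+2)}\Big[(\tau-2)S^2\Big(\frac3\omega-\frac2{\rho^2}\Big)+\frac{8t^2}{\rho^4}\Big],
$$
with all quantities evaluated at $y=p$. We can rewrite this value as
$$
\Gamma S^2=\frac{1-\omega^{-2}}{\tau+2}\Big[(\tau-2)\frac{3-2\omega/\rho^2}B+\frac{4p(1-4p^2)}{B\rho^2}\Big].
$$
The first fraction in the bracket lies in $(0,1]$, because $B=3-2\mu t^2S^2/(\rho^2\omega)$ and $\mu t^2S^2\le\omega^2$. The second is at most $\frac13$, because $B\ge3-2t^2\ge\frac73$ and $4p(1-4p^2)\le\frac79$. Since $S^2\le\frac43$, we also have $1-\omega^{-2}\le16\mu/(9+16\mu)$. Hence
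$$
0<\Gamma S^2\le\frac{(\tau-3)(\tau+7)(\tau-\frac53)}{(\tau-2)(\tau+6)(\tau+2)}\le\frac{\tau-3}\tau .
$$
The last inequality amounts to $2\tau^2+23\tau\ge72$, which holds as $\tau>3$. We set $\gamma=\Gamma/(1-\Gamma t^2)$, so that $0<\gamma\le\Gamma S^2\le1-3/\tau$, and we write $\nu=1-\gamma\ge3/\tau$.

\emph{Step 2: the symmetric case.} With $g=g(t)$, we claim that
\begin{equation}\label{slice}
\tau^2(1-\nu Y)\le g^2(\rho^2-Y)B^2\quad\text{on }I.
\end{equation}
The right side minus the left side equals $(1-Y)\big(g^2\omega^2B^2-\tau^2g(t')^2\big)$. By Step 1 it vanishes at $y=p$, together with its derivative.

Let $B_*\in(0,3)$ be the value of $B$ at $y=p$. We use
$$
B^2\ge2B_*B-B_*^2,\qquad(\rho^2-Y)B=3(1-Y+\mu S^2)-\mu S^2y(1-4y^2).
$$
Put $A=B_*(6-B_*)\le9$ and $A'=2/(6-B_*)\le\frac23$. It is then enough to show that $F\ge\tau^2$ on $I$, where
$$
F(y)=\big[\tau^2\nu Y+Ag^2(1-Y)\big]+A\mu\,(1+\gamma t^2)S^2(1-A'y+4A'y^3).
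$$
Since $F(p)=\tau^2$ and $F'(p)=0$, we only need $F$ to be convex on $I$.

The second derivative of the bracket is
$$
(\tau^2\nu-Ag^2)Y''+A(g^2)''(1-Y)-2A(g^2)'Y'.
$$
Each term is nonnegative, because $g^2$ is convex and increasing in $y$, and $\tau^2\nu\ge3\tau\ge9+3\gamma\ge Ag^2$. For the rest of $F$, expand in powers of $y$:
\begin{align*}
S^2(1-A'y+4A'y^3)&=1-A'y+y^2+3A'y^3+\cdots,\\
t^2S^2(1-A'y+4A'y^3)&=y^2-A'y^3+2y^4+2A'y^5+\cdots.
\end{align*}
All omitted coefficients are nonnegative, and $2-6A'y\ge0$. So both series are convex on $[0,\frac12]$, and (\ref{slice}) is proved.

\emph{Step 3: the general case.} Put $M=\nu\rho^2-1$. As $\rho^2-1\ge\mu$,
$$
\tau M\ge(\rho^2-1)\Big(\tau\nu-\frac{\tau\gamma}\mu\Big)\ge(\rho^2-1)\Big(3-\frac{16}{\tau+7}\Big)\ge\frac75(\rho^2-1).
$$
For a neighbour with angle $\vt'$, write $\zeta=\tan\Psi=\pm t'/\omega$. Then $g(t')/\omega=\rho^{-1}\sqrt{1-M\zeta^2}$. So (\ref{vertex}) reads $\Phi(\Psi_+)+\Phi(\Psi_-)\le3g$, where
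$$
\Phi(\Psi)=\frac\tau{2\rho}\sqrt{1-M\zeta^2}+gh\zeta,\qquad\rho|\sin\Psi|\le1 .
$$

Suppose $\vt\le\frac\pi6$. Then $gt\le St\le\frac23$, so $gh\le\frac23(\rho^2-1)/\rho^2\le\tau M/(2\rho)$. It follows that
$$
\frac{\Phi''}{1+\zeta^2}\le-(1+\zeta^2)\frac{\tau M}{2\rho}+2|\zeta|gh\le0 .
$$
By concavity, $\Phi(\Psi_+)+\Phi(\Psi_-)\le2\Phi(\bar\Psi)$, where $\bar\Psi$ is the mean of $\Psi_\pm$. By (\ref{sum}), either $\bar\Psi=\Psi_0$ or $\bar\Psi\le-\Psi_0\le0$. In both cases $y\in I$ and $\Phi(\bar\Psi)\le\Phi(\Psi_0)$. The remaining inequality $2\Phi(\Psi_0)\le3g$ is the square root of (\ref{slice}), since $3-2h\tan\Psi_0\ge3-2t>0$.

Suppose $\vt>\frac\pi6$. Then $\Psi_++\Psi_-<0$, so $B\ge3$, while the left side of (\ref{vertex}) is at most $\tau/\rho$. At $y=\frac12$, (\ref{slice}) says $\tau\le3\rho g$. Since $\rho g$ increases with $\vt$, (\ref{vertex}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fib}]
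We apply Lemma \ref{split}. At a vertex with $b_j=3$, take
$$
B_j^-=\frac{\tau g(t_{j-1})}{2\omega_jg(t_j)},\qquad B_j^+=\frac{\tau g(t_{j+1})}{2\omega_{j+1}g(t_j)} .
$$
At all other vertices, including $w_N$, give the share $1+1/(2\kappa^2)$ to a negative edge and $1-1/(2\kappa^2)$ to a positive edge. Lemmas \ref{wrap} and \ref{three} show that these choices are allowed.

Put $\chi_\pm=\kappa\pm1/(2\kappa)$. On a positive edge, $X_j\ge\chi_-$. On a negative edge,
$$
X_j=\frac\tau2,\qquad X_j\ge\sqrt{\frac{\tau\chi_+}2}\qquad\text{or}\qquad X_j\ge\chi_+,
$$
according as two, one or none of its ends have $b=3$. The middle case uses $g(t')\geq1$ and $\omega\ge\rho\ge\kappa g(t)$. The last inequality holds because $\tau\le3\kappa^2$, so that $\gamma\le\mu/\kappa^2$.

The function $s\mapsto\arcosh e^s$ is concave. So on a negative edge, $\arcosh X_j$ is at least a sum of two contributions, one from each end: $\frac12\arcosh(\tau/2)$ from an end with $b=3$, and $\frac12\arcosh\chi_+$ from any other end. Moreover
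$$
\arcosh\chi_++\arsinh\chi_-=\arsinh(2\kappa^2)=3L_6 .
$$
The boundary factors in Lemma \ref{split} are harmless. We have $B_N^-\le\frac32$ and $X_N\ge\frac12$. Also $v_0^2B_0^-\ge c$: this is clear if $b_0=2$, and if $b_0=3$ then $v_0^2B_0^-=\tau\sqrt\gamma\,S_0/(8\sqrt\mu\,g(t_0))$ with $g(t_0)\le S_0$.

Let $N_2$ and $N_3$ be the numbers of vertices with $b=2$ and $b=3$. We have shown that
$$
\log v_N\ge2L_2N_3+\tfrac32L_6N_2-C .
$$
A positive edge raises the index $k$ by $1$ and a negative edge raises it by $2$, so $n=2N_3+\frac32N_2+O(1)$. Hence $\dot\vt(e_n)\ge c\exp(n\min(L_2,L_6))$, and Proposition \ref{dyn} gives the upper bound.

For the lower bound we use the following theorem of \cite{DGY}. Let $\mathcal T(x,y,z)=(2xy-z,x,y)$ act on the surface $x^2+y^2+z^2-2xyz=\kappa^2$. For every $V>0$ and every phase, $\alpha_u^\pm$ equals $\log\varphi$ divided by the infimum of the unstable Lyapunov exponents of the periodic points of $\mathcal T$.

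The point $(0,0,\kappa)$ has period six. On its tangent plane $d\mathcal T^6$ has trace $16\kappa^4+2$, so its exponent is $L_6$. By (\ref{param}), the point $(p,-p/(1-2p),p)$ lies on the surface, and it has period two. There $d\mathcal T^2$ has trace $-8p^2/(1-2p)=1-\tau$ on $\R^3$, with determinant $1$ and a transverse eigenvalue $1$. So its exponent is $L_2$. This proves the formula.

Finally, $2\cosh6L_2=\tau^3-3\tau$ and $2\cosh6L_6=16\kappa^4+2$. With (\ref{param}) this gives
$$
32(\cosh6L_6-\cosh6L_2)=(\tau-3)(\tau^3-5\tau^2-9\tau-19).
$$
By Descartes' rule the cubic has exactly one positive root, and this root is simple. It is $\tau\approx6.750$, which corresponds to $V_c\approx3.59$. The two curves therefore cross once, transversally.
\end{proof}

\end{document}
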